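# A short proof of the Davini–Siconolfi theorem on stable norms and correctors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davini and Siconolfi proved that the intrinsic semidistances of a convex stationary ergodic Hamiltonian have stable norms. They identified these norms through the effective Hamiltonian and related their degeneracy to the existence of correctors. We prove all of this under the same hypotheses, quoting no ergodic theorem and no homogenization theorem. The method is to write the object we need as a supremum or infimum that is visibly stationary and Lipschitz, and is therefore sublinear. The same method shows that approximate correctors always exist.

## 1. The theorem

Let $\mathbb R^N$ act on a probability space $(\Omega,\mathcal F,\mathbb P)$ by measure-preserving maps $\tau_z$. The action is ergodic: a random variable that is a.s. invariant under each $\tau_z$ is a.s. constant. As in [DS1], the Hamiltonian $H(x,p,\omega)$ satisfies:

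- **(H1)** $\omega\mapsto H(\cdot,\cdot,\omega)\in C(\mathbb R^{2N})$ is measurable;
- **(H2)** $H$ is convex in $p$;
- **(H3)** $H$ is superlinear and locally bounded in $p$, uniformly in $(x,\omega)$;
- **(H4)** the set of minimizers of $H(x,\cdot,\omega)$ has empty interior;
- **(H5)** $H(x+z,p,\omega)=H(x,p,\tau_z\omega)$.

We usually omit $\omega$, and we freely redefine random functions on null sets. Lipschitz random functions have deterministic Lipschitz constants.

A random function $v$ is *stationary* if, for each $z$, a.s. $v(\cdot+z,\omega)=v(\cdot,\tau_z\omega)$. For functions of two points, both points are shifted. A Lipschitz random function $v$ is *admissible* if its increments $v(y)-v(x)$ are stationary and have mean zero. This is equivalent to the condition $\mathbb E\,Dv=0$ of [DS1], because $x\mapsto\mathbb E[v(x)-v(0)]$ is linear with gradient $\mathbb E\,Dv$.

A *subsolution at level $a$* is a Lipschitz function with $H(x,Dv)\le a$ a.e. *Solutions* are Lipschitz viscosity solutions.

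The infimum $c_f$ of the levels having a subsolution on $\mathbb R^N$ is translation invariant, hence a.s. constant. We discard the invariant null set where it differs from that constant. Put
$$c(P)=\inf\{a:\ \text{some admissible } v \text{ satisfies } H(x,P+Dv)\le a \text{ a.e., a.s.}\},\qquad c=c(0).$$
Clearly $c(P)\ge c_f$. A *corrector* is an admissible solution of $H(x,Du)=c$.

For $a\ge c_f$, let $\sigma_a(x,\cdot)$ be the support function of $Z_a(x)=\{p:H(x,p)\le a\}$. The *cost* of a Lipschitz curve $\gamma$ is $\int\sigma_a(\gamma,\dot\gamma)$, and $S_a(x,y)$ is the infimum of the costs of curves from $x$ to $y$.

At level $c_f$, let $f(y)$ be the infimum of the costs of loops through $y$ of length at least $1$. The *Aubry set* is $\mathcal A=\{f=0\}$. Since loops can be repeated, any positive length may replace $1$ in defining $\mathcal A$.

Finally, let $L(x,\cdot)$ be the convex conjugate of $H(x,\cdot)$. Let $h_t(x,y)$ be the infimum of $\int_0^tL(\gamma,\dot\gamma)$ over absolutely continuous curves from $x$ to $y$.

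> **Theorem.**
>
> **A. Stable norms.** For each $a\ge c_f$ there is a deterministic, convex, positively $1$-homogeneous function $\phi_a$ such that, almost surely,
> $$\varepsilon S_a(x/\varepsilon,y/\varepsilon)\to\phi_a(y-x)\quad\text{locally uniformly in }(x,y)\text{ as }\varepsilon\to0 .$$
> Moreover $\phi_c\ge0$. For $a>c$, $\phi_a$ is *nondegenerate*: $\phi_a\ge\delta|\cdot|$ for some $\delta>0$.
>
> **B. Identification.** Almost surely, $h_t(0,tq)/t$ converges locally uniformly as $t\to\infty$ to a deterministic convex superlinear function $\bar L(q)$. Its conjugate $\bar H$ satisfies
> $$\bar H(P)=c(P),\qquad \min\bar H=c_f,\qquad \phi_a(q)=\max\{P\cdot q:\bar H(P)\le a\}\quad(a\ge c_f).$$
> Furthermore $c=\inf\{a\ge c_f:\phi_a\text{ is nondegenerate}\}$, and $\phi_c$ is degenerate if $c>c_f$. If $\phi_a$ is nondegenerate, there is a stationary subsolution at level $a$.
>
> **C. Correctors.** If $c=c_f$ and $\mathcal A\neq\emptyset$ a.s., a corrector exists. If $\phi_c$ is nondegenerate, then $c=c_f$, and a corrector exists if and only if $\mathcal A\ne\emptyset$ a.s. In that case every corrector $u$ is a.s. determined by its values on $\mathcal A$:
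> $$u(x)=\min_{y\in\mathcal A}\{u(y)+S_c(y,x)\}.$$
>
> **D. Approximate correctors.** For every $\delta>0$ there is an admissible $u$ with $c-\delta\le H(x,Du)\le c$ in the viscosity sense, a.s.

## 2. Previous work and what is new

Parts A–C collect Theorems 5.1, 5.3, 6.1, 6.3, 6.5, 6.6 and Propositions 5.2, 6.2 of [DS1], in the arXiv numbering. The existence of $\bar L$ is due to Souganidis [So] and Rezakhanlou–Tarver [RT]. The identity $\bar H(P)=c(P)$ is due to Lions–Souganidis [LS1].

The proof of A in [DS1] applies Kingman's theorem [K] along rays. It then moves the base point using Egorov's theorem and the multiparameter ergodic theorem. This has become the standard argument; see, for example, [Se, §4.4].

The simplest later treatment I know is by Armstrong–Souganidis [AS], extended to viscous equations in [AT]. It proves the convergence in A by the same argument, and obtains admissible subsolutions only after proving homogenization. The minimax method of [KRV] avoids Kingman's theorem but uses the ergodic theorem. The short argument of [LS2] gives convergence in probability.

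The simplifications here are the following.

1. **One stationary function moves the base point.** The function (7) below replaces Egorov's theorem, the multiparameter ergodic theorem and the accompanying density argument. The only ergodic input left is Lemma 1, which is proved in a few lines.
2. **One explicit subsolution gives all the identities in B.** The function (10) closes a cycle of three implications. No curve is reparametrized by energy, the level $c_f$ needs no separate argument, and no weak limit is taken.
3. **Admissibility of the Lax formula is immediate.** After subtracting a critical subsolution, the formula is stationary. The theory of stationary random sets and the calculus of curl-free random fields in [DS1] are not needed.

Part D strengthens [DS1, Proposition 6.7], which assumes $c=c_f=\sup_x\min_pH$. The general case is posed as an open problem in [DS1, DS2], and I know of no published solution. Parts A–C do not depend on D.

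Several ingredients are borrowed, although they are proved here. Lemma 1(a) is a form of Riesz's leader lemma as used by Karlsson–Margulis [KM], with a telescoping proof in the style of Garsia [G]. Lemma 1(b) is a special case of Kingman's theorem. Formulas (7) and (10) are modelled on the Lax formula of [DS1, Proposition 6.2], and (7) also recalls the stationary Lipschitz minimal radius of [GNO]. Lemma 3 is the weak compactness argument of [LS1, DS1], applied to functions instead of gradients. Lemma 4 belongs to the deterministic theory of Fathi–Siconolfi [FS].

### Background

Apart from standard real and functional analysis, we quote four deterministic textbook facts [BC, I1, I2]. All functions in them are Lipschitz. Facts (V2) and (V3) hold for any continuous first-order equation.

- **(V1)** On an open set, the a.e. and viscosity subsolutions of $H=a$ coincide. Their mollifications satisfy $H\le a+o(1)$ locally uniformly.
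- **(V2)** Sub- and supersolutions are stable under locally uniform convergence of the functions and the equations. A finite-valued supremum of equi-Lipschitz subsolutions is a subsolution, and likewise for infima of supersolutions.
- **(V3)** (Perron.) Suppose a subsolution fails the supersolution test at $x_0$. Then it can be raised at $x_0$, remaining a subsolution, by an arbitrarily small change in an arbitrarily small neighbourhood.
- **(V4)** If $H(\cdot,p_0)<a$ on a closed ball for some $p_0$, then two solutions of $H=a$ in that ball with the same boundary values coincide.

Call $d(x,y,\omega)$ a *random semidistance* if it is measurable and stationary and, for some constant $\kappa$,
$$d(x,z)\le d(x,y)+d(y,z),\qquad |d(x,y)|\le\kappa|y-x|.$$
It may be asymmetric or negative. It is $\kappa$-Lipschitz in each variable.

For $a\ge c_f$, $S_a$ is a random semidistance, and $S_a(y,\cdot)$ solves $H=a$ away from $y$. Also:
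$$v\text{ is a subsolution at level }a\iff v(y)-v(x)\le S_a(x,y)\ \text{ for all }x,y;\tag{1}$$
$$S_b\downarrow S_a\quad\text{as }b\downarrow a;\tag{2}$$
$$\text{if }b>a,\text{ then }S_b(x,y)\ge S_a(x,y)+\delta|y-x|\ \text{ for some }\delta=\delta(a,b)>0.\tag{3}$$
These routine facts, and measurability, are checked in the Appendix.

## 3. Proof of A

**Lemma 1.** *Let $T$ preserve $\mathbb P$. Let $X_0=0,X_1,X_2,\dots$ be random variables, each bounded, with $X_{m+n}\le X_m+X_n\circ T^m$ a.s. Put $\mu=\inf_{n\ge1}\mathbb EX_n/n$.*

*(a) If $\mu>0$, then with positive probability $X_n>0$ for all $n\ge1$.*

*(b) If $\liminf X_n/n$ and $\limsup X_n/n$ are a.s. constant, both equal $\mu$.*

*Proof.* (a) Let $M_n=\max_{0\le k\le n}X_{n-k}\circ T^k$. The term $k=0$ is $X_n$, and the maximum of the other terms is $M_{n-1}\circ T$. Hence
$$M_n-M_{n-1}\circ T=\Big(\min_{1\le k\le n}(X_n-X_{n-k}\circ T^k)\Big)^+\le\Big(\min_{1\le k\le n}X_k\Big)^+ .$$
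Take expectations and sum:
$$\mu\le\frac{\mathbb EM_n}{n}\le\frac1n\sum_{j=1}^n\mathbb E\Big(\min_{1\le k\le j}X_k\Big)^+\longrightarrow\mathbb E\Big(\inf_{k\ge1}X_k\Big)^+ .$$

(b) If $\lambda<\mu$, apply (a) to $X_n-\lambda n$. This gives $\liminf X_n/n\ge\lambda$ with positive probability.

If $\lambda>\mu$, choose $r$ with $\mathbb EX_r<\lambda r$, and apply (a) to $T^r$ and the sums $\sum_{k=0}^{n-1}(\lambda r-X_r)\circ T^{kr}$. With positive probability, $X_{nr}<\lambda nr$ for all $n\ge1$. On that event $\limsup X_n/n\le\lambda$, since $X_{nr+j}\le X_{nr}+\sup X_j$ for $0\le j<r$. ∎

**Proposition 2.** *Let $d$ be a random semidistance. Then $\phi(q)=\lim_{t\to\infty}\mathbb E\,d(0,tq)/t$ exists and is convex and positively $1$-homogeneous. Almost surely,*
$$d(x,y)=\phi(y-x)+o(|x|+|y|)\qquad\text{as }|x|+|y|\to\infty. \tag{4}$$

*Proof.* **Step 1: base point $0$.** Fix $q$, and take $X_n=d(0,nq)$ and $T=\tau_q$. Since $|X_n\circ\tau_z-X_n|\le2\kappa|z|$, the lower and upper limits of $X_n/n$ are invariant under every $\tau_z$, hence constant. By Lemma 1(b), $X_n/n$ converges a.s. to a constant.

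Apply this to all rational $q$. By the Lipschitz bound, a.s. $d(0,tq)/t$ converges locally uniformly in $q$, as $t\to\infty$, to a deterministic $\kappa$-Lipschitz function $\phi(q)$. Such a limit is positively homogeneous, so
$$d(0,y)=\phi(y)+o(|y|)\quad\text{a.s.}\tag{5}$$
Bounded convergence gives the stated formula for $\phi$. Since $x\mapsto\mathbb E\,d(0,x)$ is subadditive, $\phi$ is subadditive, hence convex.

**Step 2: stationary functions.** For a Lipschitz random function $v$,
$$v\text{ is stationary}\ \Longrightarrow\ v\text{ is admissible}\ \Longrightarrow\ v(x)=o(|x|)\text{ a.s.}\tag{6}$$
For the first implication, the truncations $\max(-k,\min(v,k))$ are bounded and stationary, so their increments have mean zero. These increments are bounded by $\operatorname{Lip}(v)|y-x|$, so we may let $k\to\infty$. For the second, apply Step 1 to the semidistance $v(y)-v(x)$, whose $\phi$ is zero.

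**Step 3: all base points.** For $\delta>0$ define
$$w(x)=\sup_{y}\big\{\,|d(x,y)-\phi(y-x)|-\delta|y-x|\,\big\}.\tag{7}$$
By (5), $w(0)<\infty$ a.s. Each function in braces is $(2\kappa+\delta)$-Lipschitz in $x$, so $w$ is finite and Lipschitz. It is stationary by its definition. Hence $w(x)=o(|x|)$ a.s., by (6). Since
$$|d(x,y)-\phi(y-x)|\le\delta|y-x|+w(x),$$
taking $\delta=1,\frac12,\frac13,\dots$ proves (4). ∎

With $d=S_a$, (4) is the convergence asserted in A. The signs follow from
$$c(P)\le a\ \Longrightarrow\ P\cdot q\le\phi_a(q)\ \text{ for all }q.\tag{8}$$
To prove (8), let $b>a$ and take an admissible $v$ with $H(x,P+Dv)\le b$. Apply (1) to $P\cdot x+v(x)$ and take expectations to get $P\cdot x\le\mathbb E\,S_b(0,x)$. Let $b\downarrow a$ using (2). Then put $x=tq$, divide by $t$ and let $t\to\infty$.

Taking $P=0$ gives $\phi_c\ge0$. For $a>c$, (3) then gives $\phi_a\ge\phi_c+\delta|\cdot|\ge\delta|\cdot|$. This proves A. ∎

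## 4. Proof of B

The function $h_t$ is stationary, and $h_{s+t}(x,z)\le h_s(x,y)+h_t(y,z)$. By (H3), for each $R>0$ there is a constant $C_R>0$ with
$$h_t(x,y)\ge R|y-x|-C_Rt\ \text{ always},\qquad h_t(x,y)\le C_Rt\ \text{ if }|y-x|\le Rt.\tag{9}$$
Also $S_a\le h_t+at$, because $\sigma_a\le L+a$ and cost does not depend on parametrization.

**Existence of $\bar L$.** This is quoted in [DS1]; we derive it from Lemma 1. For rational $q'$ put $X_n=h_n(0,nq')$. Adding a segment of duration $1$ at each end of a curve shows that $X_{n+2}\le X_n\circ\tau_z+C(z,q')$. Using this for $z$ and $-z$, we see that the lower and upper limits of $X_n/n$ are invariant. So $X_n/n$ converges a.s. to a constant $\bar L(q')$.

Suppose $|q'|\le R$ and $|q-q'|\le\eta$, where $0<\eta<1$. Put $m=\lfloor(1-\eta)t\rfloor$, $n=\lceil(1+\eta)t\rceil$ and $C=C_{R+1}$. Adding a segment of speed at most $R+1$ gives, for large $t$,
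$$h_n(0,nq')-C(n-t)\le h_t(0,tq)\le h_m(0,mq')+C(t-m).$$
Since $|\bar L(q')|\le C$, we get $|h_t(0,tq)/t-\bar L(q')|\le2C\eta+o(1)$, uniformly in such $q$.

Using finite rational $\eta$-nets, we conclude that a.s. $h_t(0,tq)/t$ converges locally uniformly to a continuous extension of $\bar L$. The limit is superlinear by (9). It is convex because $\mathbb Eh_{2t}(0,t(q+q'))\le\mathbb Eh_t(0,tq)+\mathbb Eh_t(0,tq')$.

**An explicit subsolution.** For $b>\bar H(P)$ define
$$u(x)=\sup_{t>0,\ y}\{P\cdot(y-x)-h_t(x,y)-bt\}.\tag{10}$$
At $x=0$, (9) with $R=|P|+1$ bounds the expression in braces by $Kt-|y|$ for a constant $K>0$. So it is bounded above when $t$ is bounded, and negative when $|y|>Kt$. For $|y|\le Kt$ and $t\to\infty$, it is at most $t(\bar H(P)-b+o(1))<0$. Thus $u(0)<\infty$ a.s.

Subadditivity of $h$ gives
$$u(z)+P\cdot(z-x)\le u(x)+h_s(x,z)+bs\qquad(s>0).$$
Taking $s=|z-x|$ shows that $u$ is finite and Lipschitz. At a point $x$ of differentiability, take $z=x+sq$, use the straight segment, and let $s\downarrow0$. This yields $(P+Du(x))\cdot q\le L(x,q)+b$ for every $q$, that is, $H(x,P+Du(x))\le b$.

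The function $u$ is stationary, hence admissible by (6). Therefore
$$c(P)\le\bar H(P).\tag{11}$$

**The cycle.** For $a\ge c_f$,
$$c(P)\le a\ \Longrightarrow\ P\cdot q\le\phi_a(q)\text{ for all }q\ \Longrightarrow\ \bar H(P)\le a\ \Longrightarrow\ c(P)\le a .$$
The first implication is (8) and the last is (11). The middle one holds because $S_a\le h_t+at$ gives $\phi_a\le\bar L+a$.

Taking $a=c(P)$ and using (11) gives $\bar H(P)=c(P)\ge c_f$. A finite, convex, positively homogeneous function is the support function of the nonempty compact set of its linear minorants. By the cycle, this set for $\phi_a$ is $\{\bar H\le a\}$. Its nonemptiness at $a=c_f$ gives $\min\bar H=c_f$.

Consequently $\phi_a$ is nondegenerate exactly when $0$ is interior to $\{\bar H\le a\}$. This holds for $a>c=\bar H(0)$ and fails for $a<c$. If it holds for $a=c$, then the convex function $\bar H$ has a local maximum at $0$. So $\bar H$ is constant near $0$, and $c=\min\bar H=c_f$.

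Finally, if $\phi_a$ is nondegenerate, then $\inf_yS_a(y,x)$ is finite by (4). It is stationary, and it is a subsolution by (1). ∎

## 5. Proof of C

**Lemma 3.** *Let $v_n$ be admissible, with a common Lipschitz constant. Suppose that a.s. $\limsup_n\operatorname{ess\,sup}_BH(x,Dv_n)\le a$ for every ball $B$. Then there is an admissible subsolution at level $a$.*

*Proof.* Normalize $v_n(0)=0$. The sequence is bounded in $L^2(\mathbb R^N\times\Omega,\ e^{-|x|}dx\otimes\mathbb P)$. By weak compactness and Mazur's lemma, some finite convex combinations $w_n$ of $\{v_k:k\ge n\}$ converge in norm. Along a subsequence they converge almost everywhere.

By Fubini's theorem and the Lipschitz bound, this subsequence a.s. converges locally uniformly. Stationarity and zero mean of the increments pass to the limit. By convexity, the $w_n$ satisfy the same hypothesis as the $v_n$. So the limit is a subsolution at level $a$, by (V1) and (V2). ∎

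In particular, there is an admissible subsolution at level $c$. **Fix one and call it $g$.**

The next lemma is deterministic and concerns the level $c_f$. Write $S=S_{c_f}$ and $\sigma=\sigma_{c_f}$. Call $y$ an *equilibrium* if $\min_pH(y,p)=c_f$. If $y$ is not an equilibrium, continuity provides $p_0$, $\eta>0$ and a closed ball $B$ centred at $y$ with
$$H(x,p)<c_f\qquad\text{for }x\in B,\ |p-p_0|\le\eta.\tag{12}$$

**Lemma 4.**

*(a) $y\in\mathcal A$ if and only if $y$ is an equilibrium or $S(y,z)+S(z,y)=0$ for some $z\ne y$.*

*(b) If $y\in\mathcal A$, then $S(y,\cdot)$ is a solution on $\mathbb R^N$.*

*(c) Let $u$ be a solution on $\mathbb R^N$, and suppose $u(y)+S(y,x)\to+\infty$ as $|y|\to\infty$. Then $u(x)=u(y)+S(y,x)$ for some $y\in\mathcal A$.*

*Proof.* (a) Loops have nonnegative cost, since $S(y,y)=0$. If $S(y,z)+S(z,y)=0$ with $z\neq y$, there are arbitrarily cheap loops through $y$ and $z$, so $y\in\mathcal A$.

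If $y$ is an equilibrium, (H4) puts the convex set $Z_{c_f}(y)$ in a hyperplane. Its unit normal $e$ satisfies $\sigma(y,e)+\sigma(y,-e)=0$. The loop running $n$ times back and forth along $[y,y+e/n]$ has length $2$. Its cost tends to $0$ by upper semicontinuity of $\sigma$, so $y\in\mathcal A$.

Conversely, suppose $y\in\mathcal A$ is not an equilibrium. By (12), $\sigma(x,q)\ge p_0\cdot q+\eta|q|$ on $B$, so loops in $B$ of length at least $1$ cost at least $\eta$. The cheap loops through $y$ must therefore meet $\partial B$. Hence $\min_{z\in\partial B}(S(y,z)+S(z,y))=0$.

(b) Only the supersolution test at $y$ is in question, and it is automatic at an equilibrium. Otherwise take $z$ from (a). The triangle inequality gives $S(y,\cdot)=S(y,z)+S(z,\cdot)$, which is a solution near $y$.

(c) Let $\Gamma(y)=\{z:u(y)=u(z)+S(z,y)\}$. This is a closed set containing $y$. By (1) and the triangle inequality, $z\in\Gamma(y)$ implies $\Gamma(z)\subset\Gamma(y)$.

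By hypothesis $\Gamma(x)$ is compact. So any chain in $\{\Gamma(y):y\in\Gamma(x)\}$ has a common point $z$, and thus a lower bound $\Gamma(z)$. By Zorn's lemma, choose $y\in\Gamma(x)$ with $\Gamma(y)$ minimal.

If $y$ is an equilibrium, we are done. Otherwise take $B$ as in (12). The function $\min_{z\in\partial B}\{u(z)+S(z,\cdot)\}$ is a solution inside $B$ and equals $u$ on $\partial B$, by (1) and (V2). By (V4) it equals $u$ at $y$. So some $z\in\partial B$ lies in $\Gamma(y)$, and minimality gives $y\in\Gamma(z)$. Adding the two defining equalities gives $S(y,z)+S(z,y)=0$, so $y\in\mathcal A$. ∎

*Proof of C.* Suppose $c=c_f$ and $\mathcal A\ne\emptyset$ a.s. Put
$$u(x)=\inf_{y\in\mathcal A}\{g(y)+S(y,x)\}.\tag{13}$$
By (1), $u\ge g$ and $u$ is a subsolution. By Lemma 4(b) and (V2), it is a solution. The function
$$u(x)-g(x)=\inf_{y\in\mathcal A}\{g(y)-g(x)+S(y,x)\}$$
is Lipschitz, and it is stationary because $\mathcal A(\tau_z\omega)=\mathcal A(\omega)-z$. By (6) it is admissible, so $u$ is a corrector.

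Now suppose $\phi_c$ is nondegenerate. Then $c=c_f$ by B. If $u$ is any corrector, (4) and (6) show that a.s., for every $x$,
$$u(y)+S(y,x)=\phi_c(x-y)+o(|y|)\to+\infty\qquad(|y|\to\infty).$$
Lemma 4(c) and (1) give both $\mathcal A\ne\emptyset$ and the representation formula. ∎

## 6. Proof of D

Let $\theta(s)=\min(s^+,\delta)$, and consider the equation
$$H(x,Du)+\theta(u-g(x))=c.\tag{14}$$
Let $u_n$ be the supremum of its Lipschitz viscosity subsolutions $v\le g+n$. These include $g$, and they have a common Lipschitz constant because $H(x,Dv)\le c$. By (V2) and (V3), $u_n$ is a subsolution of (14), and it is a solution on the open set $\{u_n<g+n\}$.

The construction commutes with translations and with adding constants to $g$. So $u_n-g$ is stationary, and $u_n$ is admissible by (6).

The $u_n$ increase to a limit $u$. By the Lipschitz bound, either $u$ is finite everywhere or $u_n\to+\infty$ locally uniformly. By ergodicity, one of these alternatives holds a.s.

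In the second case, (14) gives $H(x,Du_n)\le c-\delta$ on each ball for all large $n$. Lemma 3 then produces an admissible subsolution at level $c-\delta$, contradicting the definition of $c$.

So $u$ is finite and $u_n\to u$ locally uniformly. Each ball eventually lies in $\{u_n<g+n\}$, so $u$ solves (14) by (V2). Since $0\le\theta\le\delta$, we get $c-\delta\le H(x,Du)\le c$ in the viscosity sense. Finally, $u-g$ is stationary and Lipschitz, so $u$ is admissible. ∎

## Appendix: routine verifications

**Properties of $S_a$.** Subsolutions exist at level $c_f$, by Ascoli's theorem and (V2). So for $a\ge c_f$ the sets $Z_a(x)$ are nonempty for a.e. $x$, and then for all $x$ by continuity and (H3). They lie in a fixed ball $\{|p|\le\kappa\}$, and $\sigma_a$ is upper semicontinuous.

As $b\downarrow a$ we have $\sigma_b\downarrow\sigma_a$. Monotone convergence along each curve gives (2). By (H2) and (H3), $H$ is uniformly Lipschitz in $p$ on bounded sets of $p$. So for $b>a$, $Z_b(x)$ contains a $\delta$-neighbourhood of $Z_a(x)$, which gives (3).

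If $v$ is a subsolution, mollify it and integrate along a curve. This gives $v(y)-v(x)\le S_b(x,y)$ for all $b>a$, and (2) applies. Conversely, differentiating the inequality in (1) along segments gives $Dv(x)\cdot q\le\sigma_a(x,q)$ for all $q$, so $Dv(x)\in Z_a(x)$. This proves (1).

Straight segments and (1) give $|S_a(x,y)|\le\kappa|y-x|$. Stationarity and the triangle inequality are immediate. By (1), $S_a(y,\cdot)$ is the largest subsolution vanishing at $y$. By (V3), it is a solution away from $y$.

**Measurability.** By (H1), a semicontinuous function of $H(\cdot,\cdot,\omega)$, for locally uniform convergence, is a random variable.

- The value $c_f$ is lower semicontinuous in $H$, and $u_n(x)$ in Section 6 is upper semicontinuous in $(H,g)$. Both statements follow from Ascoli's theorem and (V2).
- The function $\sigma_a(x,q)$ is upper semicontinuous in $H$. By Fatou's lemma, so is the cost of each curve. Hence so are the infima $S_a(x,y)$ and $f(y)$.
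- The function $h_t(x,y)$ is lower semicontinuous in $H$. Indeed, let $H_k\to H$ and pass to a subsequence along which the corresponding values converge to $\ell$. By uniform superlinearity, a subsequence of almost minimizers converges uniformly, and weakly in $W^{1,1}$, to a curve $\gamma$. Fenchel's inequality gives $\int_0^t(p\cdot\dot\gamma-H(\gamma,p))\le\ell$ for every bounded measurable $p(\cdot)$. The supremum of the left side over $p(\cdot)$ is the action of $\gamma$.
- The suprema (7) and (10) may be restricted to rational parameters. For (10), use $h_{t+s}(x,y')\le h_t(x,y)+C_1s$ when $|y'-y|\le s$.
- The function $f$ is nonnegative and $2\kappa$-Lipschitz, as one sees by attaching a segment traversed both ways to a loop. For continuous $G$,
$$\inf_{\mathcal A}G=\inf_{R\in\mathbb N}\ \sup_{k\in\mathbb N}\ \min_{|y|\le R}\big(G(y)+kf(y)\big).$$
So (13) and the event $\{\mathcal A\ne\emptyset\}$ are measurable.
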